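\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Double-diffusive convection]
{Global Stability Threshold and Hysteresis in Three-Dimensional
Double-Diffusive Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three-dimensional double-diffusive convection between free-free
plates on an arbitrary horizontal lattice. Whatever the multiplicity of
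the first eigenvalue, the steady transition is continuous if and only if
the salinity Rayleigh number satisfies $\eta\le\eta_{c_1}$. The
bifurcated attractor then attracts every weak solution that does not
decay. For $\eta$ slightly above $\eta_{c_1}$ we determine the global
stability threshold exactly. It is the turning point of the steady rolls,
and it lies strictly between Joseph's energy limit and the linear
threshold. When the critical wave vectors have equal length, we also find
all steady states in the hysteresis interval and prove that every weak
solution converges to one of them.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to describe the long-time behavior of all
weak solutions of the three-dimensional (3D) double-diffusive equations
near the onset of steady convection. A layer heated and salted from below
is governed by the thermal and salinity Rayleigh numbers $\lambda$ and
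$\eta$, the Prandtl number $\sigma$ and the Lewis number $\tau<1$. For
$\eta$ below a value $\eta_c$, the conduction state loses its linear
stability through a real eigenvalue at $\lambda=\lambda_c(\eta)$; see
Veronis \cite{V} and Baines and Gill \cite{BG}.

Hsia, Ma and Wang \cite{HMW3} analyzed this transition for two periodic
cells. For a rectangle with a two-dimensional first eigenspace, they
showed that it is continuous below a number $\eta_{c_1}<\eta_c$ and
subcritical above it. For a square they obtained a homological $3$-sphere,
provided that a certain form, left to numerical evaluation, is definite.
These results are local and exclude $\eta=\eta_{c_1}$. The saddle-node
bifurcation and hysteresis that the same authors found in two dimensions
\cite{HMW2} were left open in \cite{HMW3}, because global strong solutions
are not available in 3D.

We obtain three results.
\begin{enumerate}
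\item On every lattice, and for every multiplicity, the transition is
continuous exactly when $\eta\le\eta_{c_1}$. The bifurcated attractor then
captures all nondecaying weak solutions. For the square of \cite{HMW3} it
is homeomorphic to $S^3$ (Theorem~\ref{thA}).
\item On every lattice, for $\eta$ slightly above $\eta_{c_1}$, the
conduction state is globally stable if and only if $\lambda$ lies below
the turning point $\lambda_*(\eta)$ of the rolls (Theorem~\ref{thB}).
\item For the same $\eta$, if the critical wave vectors have equal length,
there is a hysteresis loop between $\lambda_*$ and $\lambda_c$. In this
interval we list all steady states, decide their 3D stability, and show
that each weak solution converges to one of them (Theorem~\ref{thC}).
\end{enumerate}
The last two results concern an interval to the right of $\eta_{c_1}$
whose length depends on $\sigma$, $\tau$ and the lattice. We do not claim
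them for the whole range $\eta_{c_1}<\eta<\eta_c$.

The proofs begin with a generalized energy, whose dissipation is strongly
degenerate at $(\lambda_c,\eta_{c_1})$. We show that, even there, no
nonzero solution has zero dissipation. For all nearby parameters, every
weak solution therefore becomes small and smooth, and the center manifold
describes the global dynamics. On that manifold we write the cubic terms
as a sum of squares. At $\eta_{c_1}$ this sum vanishes on rolls and
nowhere else, and along the rolls the quintic term is stabilizing.

The closest earlier result on global stability is due to Joseph \cite{J},
and the energy used below is his, written in other variables. For regular
solutions he proved decay when $\lambda<\lambda_c$ and
$\eta\le\eta_{c_1}$, and when $\eta>\eta_{c_1}$ and
\begin{equation}\label{joseph}
\lambda<\lambda_J(\eta)=\Big(\sqrt{R(1-\tau^2)}+\sqrt{\tau\eta}\Big)^2 .
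\end{equation}
Here $R$ is the critical Rayleigh number without salt. The number
$\lambda_J$ is also the turning point of the truncated model of \cite{V}.
Subcritical rolls have since been studied numerically and asymptotically,
for instance in \cite{HM,DKW,P}. Amplitude expansions of rolls are standard
in that literature, and we claim no priority for the one in
Lemma~\ref{rolls}. What is new is that their turning point controls all 3D
weak solutions.

Local pattern selection on square and hexagonal lattices was treated by
Nagata and Thomas \cite{NT} and, for binary fluids, by Silber and Knobloch
\cite{SK}. Our angle-dependent cubic coefficient, and the argument that
mixed modes are unstable, follow the work of Schl\"uter, Lortz and Busse
\cite{SLB} on B\'enard convection. Ma and Wang \cite{MW10} classified the
transition in a box with a simple first eigenvalue. Their Theorem~4.2
states a saddle-node bifurcation in the jump regime, without locating it
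or relating it to global stability. \"Ozer and \c Seng\"ul \cite{OS}
treated the multiplicities three and five in a spherical shell.

Section 2 sets up the equations, and Section 3 states the theorems.
Section 4 treats the eigenvalue problem. Section 5 contains the energy
argument, the center manifold reduction and the proofs.

\section{The Double-Diffusive Equations}

Let $\cL\subset\R^2$ be a lattice of rank two, and let
$\cL^*=\{k: k\cdot\cL\subset2\pi\Z\}$. On $\Omega=(\R^2/\cL)\times(0,1)$,
with coordinates $(x,z)$, we consider
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\sigma^{-1}(U_t+U\cdot\nabla U)=\Delta U-\nabla\Pi+(\lambda T-\eta S)e,\\
&T_t+U\cdot\nabla T=\Delta T+w,\\
&S_t+U\cdot\nabla S=\tau\Delta S+w,\\
&\operatorname{div}U=0 .
\end{aligned}\right.
\end{equation}
Here $U=(u,w)$ with $u\in\R^2$, and $e$ is the vertical unit vector. We
impose
\begin{equation}\label{bc}
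w=T=S=0,\quad u_z=0\quad\text{at }z=0,1,\qquad \av{u}=0 ,
\end{equation}
where $\av{\cdot}$ is the average over $\Omega$. We write
$\|f\|^2=\av{|f|^2}$, and $G=(-\Delta)^{-1}$ with Dirichlet conditions at
$z=0,1$. The Leray projection $\PP$ acts on the velocity component only.

Let $H$ be the $L^2$ space of triples $\psi=(U,T,S)$ with
$\operatorname{div}U=0$, $w|_{z=0,1}=0$ and $\av u=0$. Let $H_1$ consist of
the $H^2$ elements of $H$ that satisfy \eqref{bc}. The problem becomes
\[
\psi_t=L\psi-\PP(U\cdot\nabla\psi),\qquad L=L_{\lambda\eta}:H_1\to H .
\]
The operator $-L$ is sectorial with compact resolvent, and the
nonlinearity is a bounded quadratic map from the fractional power space
$H_{7/8}$ to $H$. Local stability always refers to $H_{7/8}$.

A \emph{weak solution} is a weakly continuous $\psi:[0,\infty)\to H$,
locally square integrable in time with values in $H^1$, that solves
\eqref{eq}--\eqref{bc} in the usual weak sense and satisfies
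\begin{equation}\label{LH}
\frac{\|U(t)\|^2}{2\sigma}+\int_{t_0}^t\|\nabla U\|^2\le
\frac{\|U(t_0)\|^2}{2\sigma}+\int_{t_0}^t\av{w(\lambda T-\eta S)}
\end{equation}
for almost every $t_0$ and all $t\ge t_0$. We call such $t_0$
\emph{admissible}. Weak solutions exist for all data in $H$, and they
coincide with the strong solution as long as the latter exists; see
\cite{FMT,T}. We say that $0$ is \emph{globally stable} if it is Lyapunov
stable and every weak solution tends to $0$ in $H$.

\section{Main Results}

\subsection{Attractor bifurcation theory}

We use the following theorem only for a smooth ordinary differential
equation in $\R^n$ with the equilibrium $0$.

\begin{theorem}[Ma and Wang \cite{MW05}]\label{abt}
Suppose that, for $\lambda$ near $\lambda_0$, the real parts of all $n$
eigenvalues at $0$ have the sign of $\lambda-\lambda_0$. Suppose also that
$0$ is locally asymptotically stable at $\lambda_0$. Then for $\lambda$
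slightly above $\lambda_0$ an attractor bifurcates from $0$. It has the
homology of $S^{n-1}$ and attracts a punctured neighborhood of $0$.
\end{theorem}

We also use the center manifold theorem \cite[Ch.~6]{He},
\cite[Chs.~2--3]{HI}. Suppose that $L_{\lambda_0\eta_0}$ has a semisimple
zero eigenvalue with eigenspace $E_0$, and that the rest of its spectrum
lies in the open left half-plane. For parameters near
$(\lambda_0,\eta_0)$ there is then a locally invariant graph over $E_0$,
of any prescribed finite smoothness in the point and the parameters. It
has the following properties in a fixed neighborhood $\mathcal O$ of $0$.
\begin{itemize}
\item It respects the symmetries of the problem, and it contains all
complete orbits that stay in $\mathcal O$.
\item A solution that stays in $\mathcal O$ for all large $t$ converges
exponentially to a solution on the graph.
\item A compact invariant set that is asymptotically stable on the graph
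is asymptotically stable for \eqref{eq}.
\end{itemize}

\subsection{Main theorems}

Put $\gamma_k^2=|k|^2+\pi^2$ and
\[
R=\min_{k\in\cL^*\setminus\{0\}}\frac{\gamma_k^6}{|k|^2}.
\]
Let $\cK=\{\pm k_1,\dots,\pm k_N\}$ be the set of minimizers. The number
$N$ can be arbitrarily large. Define
\[
\lambda_c=R+\frac\eta\tau,\qquad
\eta_{c_1}=\frac{R\tau^3}{1-\tau^2},\qquad
\eta_c=\frac{R\tau^2(1+\sigma^{-1})}{1-\tau}.
\]
Throughout, $\sigma>0$, $0<\tau<1$ and $0<\eta<\eta_c$. We set
\begin{equation}\label{pqm}
p=1-\frac{\eta}{\eta_{c_1}},\qquad q=\frac{1+\tau p}{1+\tau},\qquad
m=q+\frac1\sigma=\Big(1+\frac1\sigma\Big)\Big(1-\frac\eta{\eta_c}\Big)>0 .
\end{equation}
Thus $\lambda_c-\eta/\tau^2=Rq$ and $\lambda_c-\eta/\tau^3=Rp$. Some
statements assume the condition
\begin{equation}\tag{E}
\text{all vectors in $\cK$ have the same length.}
\end{equation}
It holds whenever $\cL^*$ contains a vector of length $\pi/\sqrt2$, and
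then $R=27\pi^4/4$. This includes both cells of \cite{HMW3}.

A \emph{roll} is a nonzero steady state that depends only on $k_j\cdot x$
and $z$, for some $j$. Its translates form a circle.

\subsubsection{Type of the transition}

\begin{theorem}\label{thA}
Let $\cL$ be any lattice.
\begin{enumerate}
\item Let $\eta\le\eta_{c_1}$. Then $0$ is globally stable for
$\lambda\le\lambda_c$. For $\lambda$ slightly above $\lambda_c$, the
problem bifurcates to an attractor $\Sigma_\lambda$ with the homology of
$S^{2N-1}$. Every weak solution is eventually smooth and converges either
to $0$ or to $\Sigma_\lambda$. Moreover,
\[
\max_{\psi\in\Sigma_\lambda}\|\psi\|\asymp
\begin{cases}(\lambda-\lambda_c)^{1/2}&\text{if }\eta<\eta_{c_1},\\
(\lambda-\lambda_c)^{1/4}&\text{if }\eta=\eta_{c_1}.\end{cases}
\]
\item Assume {\rm(E)} in addition. Then $\Sigma_\lambda$ contains $N$
asymptotically stable circles of rolls, and every other steady state is
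linearly unstable. If $N=2$, then $\Sigma_\lambda$ is homeomorphic to
$S^3$. It consists of the two circles of rolls, one torus of steady
states, and orbits running from the torus to the circles.
\item Let $\eta>\eta_{c_1}$. Then the transition is a jump: there is
$r>0$ such that, for all $\lambda\ge\lambda_c$ close to $\lambda_c$,
some solutions with arbitrarily small data leave the ball of radius $r$
in $H$.
\end{enumerate}
\end{theorem}

Assertion (3) is the classical subcriticality of rolls. It is included to
show that (1) is sharp.

\subsubsection{Global stability threshold and hysteresis}

\begin{theorem}\label{thB}
Let $\cL$ be any lattice, and let $\alpha=\min_j|k_j|$. There are
$\delta>0$ and an analytic function $\lambda_*(\eta)<\lambda_c(\eta)$ on
$\eta_{c_1}<\eta<\eta_{c_1}+\delta$ such that
\[
0\text{ is globally stable}\quad\Longleftrightarrow\quad
\lambda<\lambda_*(\eta).
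\]
The number $\lambda_*$ is the turning point of the branch of rolls with
wave number $\alpha$, and
\begin{equation}\label{lstar}
\lambda_*=\lambda_c-\frac{R\tau^2}{8}\,
\frac{\alpha^2+9\pi^2}{\alpha^2+5\pi^2}\,p^2+O(|p|^3).
\end{equation}
\end{theorem}

By \eqref{joseph}, $\lambda_c-\lambda_J=R\tau^2(1-\sqrt{1-p})^2
=R\tau^2p^2/4+O(|p|^3)$. Hence $\lambda_J<\lambda_*<\lambda_c$ for small
$\delta$. For $\alpha=\pi/\sqrt2$, and for all $\sigma$ and $\tau$,
\[
\lim_{\eta\downarrow\eta_{c_1}}
\frac{\lambda_c-\lambda_*}{\lambda_c-\lambda_J}=\frac{19}{22}.
\]

\begin{theorem}\label{thC}
Assume {\rm(E)}. For $\delta$ small and
$\eta_{c_1}<\eta<\eta_{c_1}+\delta$, the following assertions hold.
\begin{enumerate}
\item At $\lambda=\lambda_*$ the nonzero steady states form exactly $N$
circles of rolls. Each undergoes a nondegenerate saddle-node bifurcation.
\item For $\lambda_*<\lambda<\lambda_c$ the nonzero steady states form
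exactly $2N$ circles of rolls $C_j^\pm$. The inner circles $C_j^-$ are
unstable. The outer circles $C_j^+$ and the state $0$ are asymptotically
stable under 3D perturbations.
\item The circles $C_j^-$ shrink to $0$ at $\lambda_c$. The circles
$C_j^+$ persist and remain asymptotically stable for
$\lambda_c\le\lambda<\lambda_c+\delta$, at distance at least
$c|p|^{1/2}$ from $0$. In this range each $C_j^+$ attracts some solutions
with arbitrarily small data.
\item For $\lambda\le\lambda_c$ every weak solution is eventually smooth
and converges to a single steady state, which is $0$ or a roll.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}\rm
(a) For the square of \cite{HMW3}, formula \eqref{f3} below evaluates the
two cubic coefficients of that paper:
\[
\delta_1=-\frac p{8m},\qquad
\delta_2=-\frac1{20m}\Big(p+\frac{3(3q+10/\sigma)^2}{473}\Big).
\]
The form considered there is therefore negative definite exactly when
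$p>0$, and positive definite exactly when $946\,p+(3q+10/\sigma)^2<0$.
For $\eta$ at or just above $\eta_{c_1}$ it is neither, so the theorems of
\cite{HMW3} for the square do not apply there.

(b) For a rectangle with basic wave numbers $\alpha_1=\pi/\sqrt2$ and
$\alpha_2$, the condition $\alpha_2\ne\alpha_1$ does not force $N=1$. If
$\alpha_2=\alpha_1/2$, then $N=2$ and the attractor is $S^3$.

(c) If $\tau>1$ and $\eta>0$, then $p,q>1$. Assertions (1) and (2) of
Theorem~\ref{thA} then hold with the same proof and the exponent $1/2$.
\end{remark}

\section{Eigenvalue Problem}

\subsection{Eigenvalues}

For $k\in\cL^*\setminus\{0\}$ and $l\ge1$, put
$\gamma_{kl}^2=|k|^2+l^2\pi^2$ and
\[
W_{kl}=e^{ik\cdot x}\big(il\pi|k|^{-2}k\cos l\pi z,\ \sin l\pi z\big).
\]
Consider the modes with $U$ proportional to $W_{kl}$ and with $T,S$
proportional to $e^{ik\cdot x}\sin l\pi z$. On them the eigenvalues of $L$
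are $\gamma_{kl}^2b$, where
\begin{equation}\label{cubic}
(b+1)(b+\tau)(b+\sigma)=
\sigma|k|^2\gamma_{kl}^{-6}\big[(\lambda-\eta)b+\tau\lambda-\eta\big];
\end{equation}
see \cite[\S4]{HMW3}. The remaining modes have $w=0$ and decay by
diffusion.

\begin{lemma}\label{pes}
At $\lambda=\lambda_c$, zero is a semisimple eigenvalue of multiplicity
$2N$, and all other eigenvalues have negative real part. For every
$\lambda>\lambda_c$ there is a positive eigenvalue.
\end{lemma}

\begin{proof}
Let $\omega=R|k|^2\gamma_{kl}^{-6}$. Then $\omega\le1$, with equality
exactly for $l=1$ and $k\in\cK$. At $\lambda_c$, equation \eqref{cubic}
reads
\[
b^3+(1+\tau+\sigma)b^2+
\big[(\sigma+\tau+\sigma\tau)(1-\omega)+\sigma\tau m\omega\big]b
+\sigma\tau(1-\omega)=0 .
\]
Since $m>0$, the Routh--Hurwitz conditions hold when $\omega<1$. When
$\omega=1$ there is one simple zero root, and the other two have negative
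real part. For $\lambda>\lambda_c$ and $\omega=1$ the constant term is
negative, so there is a positive root.
\end{proof}

The symmetric operator $\cA U=\PP(-\Delta U-R(Gw)e)$ equals $-\Delta$ on
fields with $w=0$. Each $W_{kl}$ is an eigenvector of $\cA$, and
\begin{equation}\label{AW}
\av{\cA W_{kl}\cdot\overline{W_{kl}}}
=\frac{\gamma_{kl}^6-R|k|^2}{2|k|^2\gamma_{kl}^2}.
\end{equation}
Hence $\cA\ge0$, and its kernel is spanned by the $W_{k1}$, $k\in\cK$.

\subsection{Eigenvectors}

For $k\in\cK$ let $U_k=W_{k1}$ and
$\Theta_k=\gamma_k^{-2}e^{ik\cdot x}\sin\pi z$. The kernel $E_0$ of $L$ at
$\lambda_c$ consists of the vectors
\[
v(y)=(V,\Theta,\Theta/\tau)
=\frac12\sum_{k\in\cK}y_k\,(U_k,\Theta_k,\Theta_k/\tau),
\qquad y_{-k}=\overline{y_k}.
\]
We write $y_j=y_{k_j}$, so that $y\in\mathbb C^N$, and we put
\[
\rho_j=|y_j|^2,\qquad \rho=\sum_j\rho_j,\qquad P=\sum_{i<j}\rho_i\rho_j .
\]
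Let $X_j$ be the $j$th coordinate plane and $X=\bigcup_jX_j$. Then
$P\asymp\rho\,\dist(y,X)^2$.

We record the products of eigenvectors. Write $K=k+k'$ and
$\kappa=k\cdot k'$. For $k\in\cK$ and any $k'$,
\begin{equation}\label{prod}
U_k\cdot\nabla(e^{ik'\cdot x}\sin l\pi z)=\frac\pi2e^{iK\cdot x}
\Big[\Big(l-\frac\kappa{|k|^2}\Big)\sin(l+1)\pi z
-\Big(l+\frac\kappa{|k|^2}\Big)\sin(l-1)\pi z\Big].
\end{equation}
It follows that
\begin{equation}\label{F}
\begin{aligned}
F&:=V\cdot\nabla\Theta=\frac18\sum_{k,k'\in\cK}
y_ky_{k'}F_{kk'}\,e^{iK\cdot x}\sin2\pi z,\\
F_{kk'}&=\frac\pi2\Big[\frac{1-\kappa/|k|^2}{\gamma_{k'}^2}
+\frac{1-\kappa/|k'|^2}{\gamma_k^2}\Big].
\end{aligned}
\end{equation}
In particular $F_{kk}=0$, and the horizontal mean of $F$ is
$\sum_j\pi\rho_j\sin2\pi z/(2\gamma_{k_j}^2)$.

Similarly, $V\cdot\nabla V=\frac18\sum y_ky_{k'}N_{kk'}e^{iK\cdot x}$. The
horizontal and vertical parts of $N_{kk'}$ are
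\begin{equation}\label{N}
\begin{aligned}
N_{kk'}^h&=\frac{i\pi^2}{2|k|^2|k'|^2}
\Big\{\big[(|k|^2-\kappa)k'+(|k'|^2-\kappa)k\big]\cos2\pi z\\
&\hspace{28mm}-\big[(|k|^2+\kappa)k'+(|k'|^2+\kappa)k\big]\Big\},\\
N_{kk'}^z&=\frac\pi2\Big(2-\frac\kappa{|k|^2}-\frac\kappa{|k'|^2}\Big)
\sin2\pi z .
\end{aligned}
\end{equation}

\subsection{Dual basis}

At $\lambda=\lambda_c$ the operator $L$ is symmetric for the indefinite
form
\[
[\psi,\psi']=\av{\sigma^{-1}U\cdot U'+\lambda_cTT'-\eta SS'} .
\]
Advection by a divergence-free field with $w|_{z=0,1}=0$ is antisymmetric
for this form. Using $\gamma_k^2/|k|^2=R/\gamma_k^4$ and \eqref{pqm}, we
find
\begin{equation}\label{mu}
[v(y),v(y)]=\sum_j\mu_j\rho_j,\qquad \mu_j=\frac{Rm}{4\gamma_{k_j}^4}>0 .
\end{equation}
So the functionals $[\,\cdot\,,v]$, $v\in E_0$, give the spectral
projection onto $E_0$. First-order perturbation theory shows that the
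critical eigenvalues are
\begin{equation}\label{beta}
\beta_j=\frac{\gamma_{k_j}^2}{Rm}(\lambda-\lambda_c)
+O\big((\lambda-\lambda_c)^2\big).
\end{equation}
Under (E) they all have the same value $\beta$.

\section{The Proofs of the Main Theorems}

We fix a base point $(\lambda_0,\eta_0)$ with
$\lambda_0=\lambda_c(\eta_0)$, and we put
$d=|\lambda-\lambda_0|+|\eta-\eta_0|$. In \S\S\ref{s:en}--\ref{s:cm} the
numbers $p,q,m$ and the form $[\,\cdot\,,\cdot\,]$ are those of the base
point. The letters $c,C$ denote positive constants that may depend on
$\sigma,\tau,\cL$ and $\eta_0$.

\subsection{All weak solutions become small}\label{s:en}

In this subsection $\eta_0\le\eta_{c_1}$, so that $p\ge0$. We begin with
standard facts; compare \cite{DL,FMT}.

\begin{lemma}\label{weak}
Let $\psi$ be a weak solution.
\begin{enumerate}
\item If $Z$ is a quadratic form, the formal identity for
$\frac d{dt}\av{Z(T,S)}$ holds in integrated form between any two times.
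\item $\limsup_{t\to\infty}\|\psi(t)\|\le C$.
\item If $r$ is small and $\|\psi(t)\|\le r$ for $t\ge t_0$, then $\psi$
is smooth and $\|\psi(t)\|_{H^2}\le Cr$ for $t\ge t_0+3$.
\end{enumerate}
The constants are independent of $\psi$ and locally uniform in
$(\lambda,\eta)$.
\end{lemma}

\begin{proof}
Extend $u$ evenly and $w,T,S$ oddly in $z$, and mollify in space with a
radial kernel. The commutator
$U\cdot\nabla T_\varepsilon-(U\cdot\nabla T)_\varepsilon$ tends to $0$ in
$L^1$ on bounded time intervals, since $U$ and $\nabla T$ are square
integrable. The same holds for $S$. The chain rule therefore applies to
every $C^2$ function of $(T,S)$ with bounded first and second derivatives.
Take $Z(T,S)\chi(T/n,S/n)$ with a cutoff $\chi$. The Hessians are bounded
uniformly in $n$, so dominated convergence gives (1).

The function $T-z+\frac12$ solves the homogeneous advection--diffusion
equation and equals $\pm\frac12$ on the plates. The same approximation
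shows that $g=(|T-z+\frac12|-\frac12)_+$ satisfies
$\frac12\frac d{dt}\|g\|^2=-\|\nabla g\|^2$. Thus $g$ decays and
$\limsup\|T\|\le1$. Likewise $\limsup\|S\|\le1$. Now \eqref{LH} and the
Poincar\'e inequality give (2).

For (3), part (1) and \eqref{LH} show that every unit interval after
$t_0+1$ contains an admissible time with $\|\psi\|_{H^1}\le Cr$. The
strong solution starting at that time exists for three units of time and
obeys a bound of the same form. It coincides with $\psi$, and parabolic
smoothing finishes the proof.
\end{proof}

Define $\theta$ and $\xi$ by $T=\theta+\xi$ and
$S=\theta/\tau+\xi/\tau^2$. The scalar equations become
\begin{equation}\label{thxi}
\begin{aligned}
\theta_t+U\cdot\nabla\theta&=(1+\tau)(\Delta\theta+w)+\Delta\xi,\\
\xi_t+U\cdot\nabla\xi&=-\tau(\Delta\theta+w),
\end{aligned}
\end{equation}
and $\lambda_0T-\eta_0S=R\theta+Rq\xi$. Let
\[
Z=q\theta^2+2p\,\theta\xi+\frac{q+(1+\tau)p}{\tau}\,\xi^2,\qquad
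E=\frac12\av{\sigma^{-1}|U|^2+RZ}.
\]
The form $Z$ is positive definite, since $q>0$ and its determinant is
$(q^2+p)/\tau$. Using $(1+\tau)q=1+\tau p$, we obtain from \eqref{thxi}
\[
\frac12\frac d{dt}\av Z
=-\|\nabla\theta\|^2+\av{w\theta}-q\av{w\xi}-p\|\nabla\xi\|^2 .
\]
Together with \eqref{LH} this gives, for admissible $t_0$ and $t\ge t_0$,
\begin{equation}\label{en}
E(t)+\int_{t_0}^t\cD\le E(t_0)+
\int_{t_0}^t\big[(\lambda-\lambda_0)\av{wT}-(\eta-\eta_0)\av{wS}\big],
\end{equation}
where
\begin{equation}\label{D}
\cD=\av{\cA U\cdot U}+R\|\nabla(\theta-Gw)\|^2+Rp\|\nabla\xi\|^2\ge0 .
\end{equation}
For smooth solutions \eqref{en} is an equality.

\begin{lemma}\label{below}
If $\lambda<\lambda_0$ and $\eta\ge\eta_0$, then $0$ is globally stable.
\end{lemma}

\begin{proof}
Choose $\vartheta\in(0,1)$ with $\vartheta\lambda_0>\lambda$. The positive
definite functional
\[
\tfrac12\av{\sigma^{-1}|U|^2+\vartheta RZ
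+(\vartheta\lambda_0-\lambda)T^2+(\eta-\vartheta\eta_0)S^2}
\]
decreases at least at the rate
\[
\vartheta\cD+(1-\vartheta)\|\nabla U\|^2
+(\vartheta\lambda_0-\lambda)\|\nabla T\|^2
+\tau(\eta-\vartheta\eta_0)\|\nabla S\|^2 .
\]
It therefore decays exponentially. Lemma~\ref{weak}(3) turns stability in
$H$ into stability in $H_{7/8}$.
\end{proof}

When $p=0$, the dissipation $\cD$ gives no control of $\xi$. The next
lemma makes up for this.

\begin{lemma}\label{rigid}
Let $\psi\in L^2(0,1;H\cap H^1)$, with $T=S=0$ on the plates, solve
\eqref{thxi} in the sense of distributions. If $\cD=0$ for almost all $t$,
then $\psi=0$.
\end{lemma}

\begin{proof}
By \eqref{D}, $U=V$ and $\theta=\Theta$ for some $y=y(t)$. In particular
$\Delta\theta+w=0$, so
\[
\Delta\xi=\Theta_t+F,\qquad \xi_t+V\cdot\nabla\xi=0 .
\]
The first equation shows that $\xi=\xi_1(x,t)\sin\pi z-GF$. Take the
$\sin3\pi z$ component of the second. By \eqref{prod}, it says that
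$V\cdot\nabla GF$ has no $\sin3\pi z$ component, for almost every $t$.

Suppose that $y\ne0$ at such a time. Let $k$ be a longest wave vector with
$y_k\neq0$. Order $\R^2$ lexicographically by the components along $k$ and
$k^\perp$. This order is translation invariant, and $k$ is the largest
wave vector of $V$. The function $GF$ is nonzero, because its horizontal
mean is nonzero. Let $K$ be its largest wave vector.

The vector $K$ is a sum of two wave vectors of $V$, so
$k\cdot K\le2|k|^2$, with equality only if both summands equal $k$. That
case is excluded by $F_{kk}=0$. By \eqref{prod}, the coefficient of
$e^{i(k+K)\cdot x}\sin3\pi z$ in $V\cdot\nabla GF$ is a nonzero multiple
of $2-k\cdot K/|k|^2>0$. This is a contradiction. Hence $y=0$ almost
everywhere, and then $\Delta\xi=0$ gives $\xi=0$.
\end{proof}

\begin{proposition}\label{absorb}
For each $r>0$ there is $\delta>0$ such that, if $d<\delta$, every weak
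solution is smooth and satisfies $\|\psi(t)\|_{H^2}\le r$ for all large
$t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{weak}(3) it suffices to show that eventually $E\le2r$. We
consider only times so large that $\|\psi\|\le C$, as in
Lemma~\ref{weak}(2). Then the integral of $\|\nabla\psi\|^2$ over any unit
interval is at most $C$.

We claim that there is $c_0>0$ such that, for small $d$,
\begin{equation}\label{claim}
E\ge r\ \text{ a.e. on }(t,t+1)\quad\Longrightarrow\quad
\int_t^{t+1}\cD\ge c_0 .
\end{equation}
If not, time translation gives solutions $\psi_n$ on $(0,1)$ with
$E(\psi_n)\ge r$ and $\int_0^1\cD(\psi_n)\to0$. They are bounded in
$L^\infty L^2\cap L^2H^1$, and their time derivatives are bounded in
$L^{4/3}H^{-1}$. By the Aubin--Lions lemma, a subsequence converges
strongly in $L^2L^2$ and weakly in $L^2H^1$. The limit solves \eqref{thxi}
and has $\int_0^1E\ge r$. Since $\cD$ is convex, the limit also has
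$\cD=0$. This contradicts Lemma~\ref{rigid}.

The last integral in \eqref{en} is at most $C_0d\,(t-t_0)$. Take $d$ so
small that $3C_0d<\min(c_0,r)$. If $E\ge r$ for almost all large $t$, then
\eqref{en} and \eqref{claim} give $E\to-\infty$, which is impossible. So
$E(t_0)<r$ at some large admissible time $t_0$, and then $E\le2r$ on
$[t_0,t_0+3]$.

The interval $[t_0+1,t_0+3]$ contains another admissible time with $E<r$.
Otherwise \eqref{claim} would apply on $(t_0+1,t_0+2)$, and \eqref{en}
would give $E<r$ on all of $[t_0+2,t_0+3]$, a contradiction. Iterating, we
obtain $E\le2r$ for all $t\ge t_0$.
\end{proof}

\subsection{Center manifold reduction}\label{s:cm}

Now let $\eta_0\in(0,\eta_c)$ be arbitrary. The problem is invariant under
horizontal translations, under the half-turn $(x,u)\mapsto(-x,-u)$, and
under the reflection $(z,w,T,S)\mapsto(1-z,-w,-T,-S)$. On $E_0$ these act
by phase rotations, by complex conjugation and by $-1$, respectively. The
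reduced equation is therefore odd, with a diagonal linear part:
\begin{equation}\label{red}
\dot y=f(y)=(\beta_jy_j)_j+f_3(y)+g(y),\qquad g=O(d|y|^3+|y|^5).
\end{equation}
Here $f_3$ is the cubic part at the base point, and the bound on $g$ may
be differentiated.

Let $\cG_j$ be the group generated by the translations $x_0$ with
$k_j\cdot x_0=0$, together with the reflection composed with a translation
with $k_j\cdot x_0=\pi$. It fixes the mode $k$ exactly when $k$ is an odd
multiple of $k_j$. With $t=|k|^{2/3}$ we have
\begin{equation}\label{convex}
(\gamma_k^6/|k|^2)^{1/3}=t^2+\pi^2/t,
\end{equation}
which is strictly convex in $t$. So $nk_j\notin\cK$ for $n\ge3$, since
otherwise $2k_j$ would give a value below $R$. Hence $X_j$ is the fixed
space of $\cG_j$ and is invariant. On $X_j$, equation \eqref{red} reads
\[
\dot y_j=y_j\,h_j(\rho_j;\lambda,\eta),\qquad h_j\text{ real}.
\]

\begin{lemma}\label{sos}
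Let $Y=\PP\big(\sigma^{-1}V\cdot\nabla V+Rq\,(GF)e\big)$. Then
$[v(f_3(y)),v(y)]=-Q(y)$, where
\begin{equation}\label{Q}
Q=Rp\,\av{F\,GF}+\av{Y\cdot\cA^{-1}Y}.
\end{equation}
\end{lemma}

\begin{proof}
The field $V\cdot\nabla v$ has vertical wave numbers $0$ and $2$ only, and
$L$ and $\cA$ are invertible on such fields. The quadratic part
$\Phi=(U_2,T_2,S_2)$ of the center manifold function solves
$L\Phi=\PP(V\cdot\nabla v)$. Thus
\[
T_2=G(w_2-F),\qquad \tau S_2=G(w_2-F/\tau),\qquad \cA U_2=-Y .
\]
The cubic term is the projection of $-V\cdot\nabla\Phi-U_2\cdot\nabla v$
onto $E_0$. By antisymmetry, its pairing with $v$ equals
\begin{align*}
[V\cdot\nabla v,\Phi]
&=\av{\sigma^{-1}(V\cdot\nabla V)\cdot U_2+\lambda_0FT_2
-\tau^{-1}\eta_0FS_2}\\
&=\av{Y\cdot U_2}-(\lambda_0-\eta_0/\tau^3)\av{F\,GF}=-Q .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{coercive}
\begin{enumerate}
\item If $p>0$, then $Q\ge c\rho^2$.
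\item If $p=0$, then $Q$ vanishes on $X$ and $Q\ge cP$.
\item Assume {\rm(E)}, and write $|k_j|=\alpha$, $\gamma_{k_j}=\gamma$ and
$\varphi_{ij}=k_i\cdot k_j/\alpha^2$. Then
\begin{equation}\label{f3}
(f_3)_i=-\frac{y_i}{8m}\Big(p\rho+\sum_{j\ne i}b_{ij}\rho_j\Big),
\qquad b_{ij}=b(\varphi_{ij})+b(-\varphi_{ij}),
\end{equation}
where, with $|K|^2=2\alpha^2(1+\varphi)$ and $\Gamma=|K|^2+4\pi^2$,
\[
b(\varphi)=\frac{\pi^2(1-\varphi)^2}{\Gamma}
\bigg[p+\frac{R|K|^2}{\Gamma^3-R|K|^2}
\Big(q+\frac{\Gamma}{\sigma\gamma^2}\Big)^2\bigg].
\]
In particular $b_{ij}>0$ when $p\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from \eqref{Q} and the horizontal mean of $F$.

For the others, write $Y=\frac18\sum y_ky_{k'}Y_{kk'}$, where
\[
Y_{kk'}=\PP\Big[e^{iK\cdot x}\big(\sigma^{-1}N_{kk'}
+Rq\,\Gamma^{-1}F_{kk'}\sin2\pi z\;e\big)\Big],\qquad
\Gamma=|K|^2+4\pi^2 .
\]
If $k'=\pm k$, the bracket is a gradient, so $Y_{kk'}=0$. Otherwise
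\eqref{N} gives
\[
2\av{Y_{kk'}\cdot\overline{W_{K2}}}=
\frac\pi{2\sigma}\Big(2-\frac\kappa{|k|^2}-\frac\kappa{|k'|^2}\Big)
+\frac{2\pi^3|k\times k'|^2}{\sigma|K|^2|k|^2|k'|^2}
+\frac{Rq}\Gamma F_{kk'} .
\]
We distinguish three cases.

\emph{Equal lengths.} Put $\kappa=\alpha^2\varphi$. Then $Y_{kk'}$ is a
multiple of $W_{K2}$, and
\begin{equation}\label{equal}
F_{kk'}=\frac{\pi(1-\varphi)}{\gamma^2},\qquad
2\av{Y_{kk'}\cdot\overline{W_{K2}}}=
\frac{\pi R(1-\varphi)}{\gamma^2\Gamma}
\Big(q+\frac\Gamma{\sigma\gamma^2}\Big).
\end{equation}

\emph{Unequal lengths, not parallel.} By \eqref{N}, the $\cos2\pi z$ part
of the vertical curl of $Y_{kk'}$ is a nonzero multiple of
$(k\times k')(|k|^2-|k'|^2)$.

\emph{Unequal lengths, parallel.} Now $\kappa^2=|k|^2|k'|^2$, and
\[
2\av{Y_{kk'}\cdot\overline{W_{K2}}}=-\frac{\pi|k-k'|^2}{2\kappa}
\Big(\frac1\sigma+\frac{Rq(\pi^2-\kappa)}{\Gamma\gamma_k^2\gamma_{k'}^2}
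\Big).
\]
Two numbers $t\ne t'$ that give the same value in \eqref{convex} satisfy
$tt'(t+t')=\pi^2$. Hence $|\kappa|=(tt')^{3/2}\le\pi^2/2$.

When $p=0$ we have $q>0$, and the three cases show that $Y_{kk'}\ne0$
whenever $k'\ne\pm k$. Order $\R^2$ lexicographically. If $y\notin X$, let
$k>k'$ be the two largest wave vectors present in $y$. Then $k'\ne-k$, and
no other pair present in $y$ has the sum $k+k'$. So $Y(y)\neq0$.

Next let $0\ne y\in X_j$, and let $\zeta\ne0$ have $\zeta_j=0$. Taking the
largest wave vector $k$ of $y$ and the largest wave vector $k'$ of
$\zeta$, we see in the same way that $DY(y)\zeta\ne0$. Compactness of the
unit sphere and homogeneity now give $\|Y\|\ge c|y|\dist(y,X)$. This
proves (2).

Assume (E). Four vectors of equal length with sum zero form two opposite
pairs. Translation invariance therefore gives
$(f_3)_i=y_i\sum_jg_{ij}\rho_j$, and the half-turn shows that $g_{ij}$ is
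real. The coefficient $g_{ij}$ involves only wave vectors in
$\Z k_i+\Z k_j$, so the reflection exchanging $k_i$ and $k_j$ gives
$g_{ij}=g_{ji}$. Thus $Q$ determines $f_3$.

The horizontal mean of $F$ contributes $Rp\rho^2/(32\gamma^4)$ to $Q$.
Each nonzero $K=k+k'$ comes from only one unordered pair. By \eqref{AW}
and \eqref{equal}, the two vectors $\pm K$ together contribute
$R\,b(\varphi)|y_k|^2|y_{k'}|^2/(16\gamma^4)$. Hence
\[
Q=\frac R{32\gamma^4}\Big(p\rho^2+2\sum_{i<j}b_{ij}\rho_i\rho_j\Big),
\]
and \eqref{f3} follows from \eqref{mu}.
\end{proof}

For the square of \cite{HMW3} we have $\varphi_{12}=0$, $|K|^2=\pi^2$,
$\Gamma=5\pi^2$ and $\gamma^2=3\pi^2/2$. These values give
Remark~\ref{rem}(a).

The next lemma compares an arbitrary small solution with the rolls.

\begin{lemma}\label{compare}
Let $\eta_0=\eta_{c_1}$. For $\rho$ and $d$ small, solutions of
\eqref{red} satisfy
\begin{equation}\label{rad}
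\frac12\frac d{dt}\sum_j\mu_j\rho_j\le\sum_j\mu_j\rho_j\,h_j(\rho_j).
\end{equation}
If {\rm(E)} holds, they also satisfy
\begin{equation}\label{trans}
\dot P\le(4\beta-c\rho)P .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi(y)$ be the left side of \eqref{rad} minus the right side. It
vanishes on $X_j$ and is invariant under $\cG_j$. Its gradient at a point
of $X_j$ lies in the fixed space $X_j$, and so it vanishes too. The same
is true of $Q$.

The quadratic terms of $\Psi$ cancel. At the base point its quartic part
is $-Q$, because $Q=0$ on $X$ gives $\partial_\rho h_j(0)=0$. Hence
$|D^2(\Psi+Q)|\le C(d+\rho)\rho$. Taylor's formula at the nearest point of
$X$ gives
\[
|\Psi+Q|\le C(d+\rho)\rho\dist(y,X)^2\le C(d+\rho)P .
\]
Since $Q\ge cP$, we obtain $\Psi\le0$.

For \eqref{trans} we use
$\dot P=2\sum_j(\rho-\rho_j)\operatorname{Re}(\bar y_j\dot y_j)$. Let
$\rho_i$ be the largest of the $\rho_j$, and let $\zeta=(y_j)_{j\ne i}$,
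so that $P\asymp\rho|\zeta|^2$. The linear terms contribute $4\beta P$.
By \eqref{f3} with $p=0$, the cubic terms contribute at most
\[
-c\sum_j\rho_j(\rho-\rho_j)^2\le-c\rho P .
\]
Finally, $g$ maps $X_i$ into itself, so $|g_j|\le C(d+\rho)\rho|\zeta|$
for $j\ne i$. Also $\rho-\rho_i=|\zeta|^2$. Thus $g$ contributes at most
$C(d+\rho)\rho P$, which the cubic terms absorb.
\end{proof}

\subsection{The branch of rolls}\label{s:rolls}

From here on $p=p(\eta)$. Fix $j$, and write $\alpha=|k_j|$ and
$\gamma=\gamma_{k_j}$. In the space of fields fixed by $\cG_j$ and the
half-turn, the zero eigenvalue is simple, and it crosses transversally by
\eqref{beta}. The Crandall--Rabinowitz theorem \cite{CR} gives a unique
local branch of rolls, analytic in $\eta$ and in the coefficient $a$ of
$\cos(k_j\cdot x)\sin\pi z$ in $w$. A translation reverses the sign of
$a$. So along the branch $\lambda=\Lambda_j(s,\eta)$, where $s=a^2$ and
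$\Lambda_j$ is analytic.

\begin{lemma}\label{rolls}
We have
\begin{gather*}
\Lambda_j(s,\eta)=\lambda_c(\eta)+\frac{Rp}{8\gamma^2}\,s
+\varepsilon_4(\eta)s^2+O(s^3),\\
\varepsilon_4(\eta_{c_1})=
\frac{R\,(\alpha^2+5\pi^2)}{32\tau^2\gamma^4(\alpha^2+9\pi^2)}>0 .
\end{gather*}
\end{lemma}

\begin{proof}
Use \eqref{thxi}, with the buoyancy written as
$R\theta+Rq\xi+(\lambda-\lambda_c)T$. Expand in powers of $a$, with
$\lambda-\lambda_c=\varepsilon_2a^2+\varepsilon_4a^4+\cdots$. The first
two orders give
\begin{gather*}
w_1=\cos(k_j\cdot x)\sin\pi z,\qquad \theta_1=w_1/\gamma^2,\qquad
\xi_1=0,\\
U_2=0,\qquad \theta_2=0,\qquad \xi_2=-\frac{\sin2\pi z}{8\pi\gamma^2}.
\end{gather*}
At third order the $\xi$ equation gives
\[
n:=\Delta\theta_3+w_3=-\frac{w_1\partial_z\xi_2}{\tau}
=\frac{\cos(k_j\cdot x)}{8\tau\gamma^2}(\sin3\pi z-\sin\pi z).
\]
Hence $\theta_3=G(w_3-n)$, and the $\theta$ equation gives
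$\xi_3=(1+\tau)Gn$. Since $(1+\tau)q-1=\tau p$, the momentum equation
becomes
\[
\cA U_3=\PP\big[(R\tau p\,Gn+\varepsilon_2\theta_1)e\big].
\]
Its solvability condition is $\varepsilon_2=Rp/(8\gamma^2)$.

Now let $p=0$. Then $\varepsilon_2=0$, $U_3=0$ and $\theta_3=-Gn$. For a
steady state, \eqref{en} reads $(\lambda-\lambda_c)\av{wT}=\cD$. Here
$\av{wT}=a^2/(4\gamma^2)+O(a^3)$, and by \eqref{D}
\[
\cD=Ra^6\av{n\,Gn}+O(a^7)
=\frac{Ra^6}{256\tau^2\gamma^4}
\Big(\frac1{\alpha^2+\pi^2}+\frac1{\alpha^2+9\pi^2}\Big)+O(a^7).
\]
Comparing the terms of order $a^6$ gives $\varepsilon_4(\eta_{c_1})$.
\end{proof}

The positive zeros of $h_j$ correspond exactly to these rolls, and
$\partial_\lambda h_j>0$ by \eqref{beta}. Along the branch, $a$ is an odd
smooth function of the real coordinate $y_j$, with derivative $1+O(d)$ at
$0$. Consequently, near the base point,
\begin{equation}\label{h}
h_j(\rho_j;\lambda,\eta)=
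\chi_j\cdot\big(\lambda-\Lambda_j(s,\eta)\big),\qquad
s=s(\rho_j,\eta)\asymp\rho_j ,
\end{equation}
where $\chi_j\asymp1$ and $\partial s/\partial\rho_j\asymp1$.

\subsection{Proof of Theorem~\ref{thA}}

Take $\eta_0=\eta$.

\emph{Assertion (1).} For $\lambda<\lambda_c$ we apply Lemma~\ref{below}.
At $\lambda=\lambda_c$, stability follows from \eqref{en} and
Lemma~\ref{weak}(3). Decay follows from Proposition~\ref{absorb}, since
$d=0$ and $r$ is arbitrary.

Let $\lambda\ge\lambda_c$ be close to $\lambda_c$. In a fixed small ball,
\begin{equation}\label{trap}
\frac d{dt}\sum_j\mu_j\rho_j\le
\begin{cases}
C(\lambda-\lambda_c)\rho-c\rho^2&\text{if }p>0,\\
C(\lambda-\lambda_c)\rho-c\rho^3&\text{if }p=0.
\end{cases}
\end{equation}
The first case follows from Lemma~\ref{coercive}(1). The second follows
from \eqref{rad}, \eqref{h} and Lemma~\ref{rolls}. So
Theorem~\ref{abt} applies to \eqref{red}.

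For $\lambda>\lambda_c$ the origin repels in \eqref{red}. By
\eqref{trap}, the attractor $\Sigma_\lambda$ is the maximal compact
invariant set of the punctured ball, and it attracts every point of that
set. Inequality \eqref{trap} bounds its size from above, and the rolls of
Lemma~\ref{rolls} bound it from below. By Proposition~\ref{absorb}, every
weak solution eventually stays in $\mathcal O$. It therefore converges to
a solution of \eqref{red}, and hence to $0$ or to $\Sigma_\lambda$.

\emph{Assertion (2).} By \eqref{h}, each $X_j$ contains one circle of
rolls, and this circle attracts exponentially within $X_j$. If $p>0$, then
\eqref{f3} shows that its transverse eigenvalues are
$-\beta b_{ij}/p+o(\beta)<0$. If $p=0$, then $\beta\asymp\rho^2$ on the
circle, and \eqref{trans} gives transverse exponential decay. In both
cases the circle is asymptotically stable.

Let $y^n\notin X$ be steady states with $\beta_n\downarrow0$. Then
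$|y^n|^2\ge c\beta_n$ by \eqref{red}. Also $|y^n|^2\le C\beta_n$, by
\eqref{trap} if $p>0$ and by \eqref{trans} if $p=0$. So a subsequence of
$y^n/\sqrt{\beta_n}$ converges to a nonzero equilibrium $\hat y$ of
$\dot y=y+f_3(y)$.

If $\hat y$ were in some $X_j$, then $p>0$ and the transverse
linearization at $\hat y$ would be invertible. Since $X_j$ is invariant,
this would force $y^n\in X_j$ for large $n$. So $\hat y$ has two nonzero
components, say the $i$th and the $j$th. The limit equation is the
gradient flow of
\[
\frac\rho2-\frac1{32m}\Big(p\rho^2+2\sum_{i<j}b_{ij}\rho_i\rho_j\Big).
\]
Along the variation $(\rho_i,\rho_j)\mapsto(\rho_i+t,\rho_j-t)$ this
function has second derivative $b_{ij}/(8m)>0$. The linearization at
$\hat y$ thus has a positive eigenvalue, and $y^n$ is linearly unstable
for large $n$.

Let $N=2$. The center manifold lies in the space of fields with wave
vectors in $\Z k_1+\Z k_2$. We may take it invariant under the reflection
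that exchanges $k_1$ and $k_2$. Translations rotate the two phases
independently. Therefore
\[
\dot y_1=y_1h(\rho_1,\rho_2),\qquad \dot y_2=y_2h(\rho_2,\rho_1)
\]
with a real function $h$. By \eqref{f3},
\[
\frac d{dt}\log\frac{\rho_1}{\rho_2}
=\Big(\frac{b_{12}}{4m}+O(d+\rho)\Big)(\rho_1-\rho_2).
\]
On the diagonal of the $(\rho_1,\rho_2)$ quadrant there is exactly one
positive equilibrium, since $2p+b_{12}>0$. It is a hyperbolic saddle.

An orbit of $\Sigma_\lambda$ off the diagonal and the axes tends to a roll
in forward time. In backward time its ratio $\rho_1/\rho_2$ tends to $1$,
so it tends to the saddle. Hence the image of $\Sigma_\lambda$ in the
quadrant is the closure of the unstable manifold of the saddle. This is an
arc with one endpoint on each axis. Its preimage in $\mathbb C^2$ is the
join $S^1*S^1=S^3$.

\emph{Assertion (3).} If $p<0$, Lemma~\ref{rolls} and \eqref{h} give
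$h_j>0$ on a fixed interval $0<\rho_j\le r_0$, for all
$\lambda\ge\lambda_c$ near $\lambda_c$. Every nonzero orbit in $X_j$ that
starts in this disc reaches its boundary. \qed

\subsection{Proof of Theorem~\ref{thB}}

Take $\eta_0=\eta_{c_1}$. Fix a ball $B$ in $E_0$ on which
Lemma~\ref{compare} and \eqref{h} hold, and on which each $\Lambda_j$ is
strictly convex in $s$. By Proposition~\ref{absorb}, for small $d$ every
weak solution converges to a solution of \eqref{red} that stays in $B$.

For $\eta$ slightly above $\eta_{c_1}$, Lemma~\ref{rolls} and the implicit
function theorem show that $\Lambda_j(\cdot,\eta)$ has a unique minimum
point. It is nondegenerate, depends analytically on $\eta$, and lies at
$s\asymp|p|$. The minimum value is
\[
\lambda_c-\frac1{4\varepsilon_4}\Big(\frac{Rp}{8\gamma_{k_j}^2}\Big)^2
+O(|p|^3)
=\lambda_c-\frac{R\tau^2}8\,\frac{|k_j|^2+9\pi^2}{|k_j|^2+5\pi^2}\,p^2
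+O(|p|^3).
\]
The last fraction decreases with $|k_j|$, and $\Lambda_j$ depends on $j$
only through $|k_j|$. For small $|p|$ the lowest minimum therefore belongs
to the shortest critical vectors. Call it $\lambda_*(\eta)$. It satisfies
\eqref{lstar}.

Choose $\delta$ so small that the range
$\lambda_0\le\lambda\le\lambda_c(\eta)+\delta$ lies in the parameter
neighborhood above, and that the rolls for these $\lambda$ lie in $B$.
There are four cases.
\begin{itemize}
\item If $\lambda<\lambda_0$, then $0$ is globally stable by
Lemma~\ref{below}.
\item If $\lambda_0\le\lambda<\lambda_*$, then every $h_j$ has a negative
upper bound on $B$, by \eqref{h}. By \eqref{rad}, all solutions of
\eqref{red} in $B$ decay exponentially. Hence $0$ is globally stable.
\item If $\lambda_*\le\lambda\le\lambda_c$, there is a roll, so $0$ is not
globally stable.
\item If $\lambda>\lambda_c$, then $0$ is unstable by Lemma~\ref{pes}.
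\qed
\end{itemize}

\subsection{Proof of Theorem~\ref{thC}}

We keep the setting of the previous proof. By (E), the rolls of different
directions are rotated copies of one another. So the functions $\Lambda_j$
coincide, and the $h_j$ have the same zeros and the same signs.

Let $\lambda_*\le\lambda\le\lambda_c$, so that $\beta\le0$. By
Proposition~\ref{absorb}, every steady state lies on the center manifold
over $B$. By \eqref{trans} it has $P=0$, so it is $0$ or a roll. Strict
convexity of $\Lambda_j$ and \eqref{h} now give the count of circles and
the nondegenerate saddle-node. They also show that, within $X_j$, the
inner circle repels and the outer circle attracts exponentially.

The outer circle has $s\ge c|p|$, and it continues beyond $\lambda_c$. For
$\lambda\ge\lambda_c$ it attracts all nonzero points of $X_j$ inside it.
On this circle $4\beta-c\rho<0$. This is clear for $\lambda\le\lambda_c$.
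For $\lambda>\lambda_c$ it holds because $p<0$ gives
$\lambda-\lambda_c\le Cs^2$, and hence $\beta\le C\rho^2$. By
\eqref{trans}, the circle also attracts exponentially in the directions
transverse to $X_j$. It is therefore asymptotically stable for
\eqref{red}, and so for \eqref{eq}. The state $0$ is asymptotically stable
for $\lambda<\lambda_c$ by Lemma~\ref{pes} and \eqref{beta}. This proves
(1)--(3).

For (4), the case $\lambda<\lambda_*$ is Theorem~\ref{thB}. Otherwise it
suffices to treat a solution of \eqref{red} that stays in $B$. Since
$\beta\le0$ and $P\le\rho^2$, inequality \eqref{trans} gives
$\dot P\le-cP^{3/2}$. Thus $P\to0$ and $\dist(y,X)\to0$.

Suppose that $\liminf\rho<\limsup\rho$. Choose a level strictly between
them that is not a zero of the $h_j$. For large $t$, the derivative
$\dot\rho$ at that level has the common sign of the $h_j$. So the level
cannot be crossed in both directions, a contradiction. Hence $\rho$
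converges.

If the limit is $0$, we are done. Otherwise $y$ approaches a single circle
in one plane $X_j$. This circle is invariant, so it consists of rolls. By
\eqref{trans}, $\dist(y,X_j)$ then decays exponentially. The phase of
$y_j$ is constant along orbits in $X_j$, so its derivative is
$O(\dist(y,X_j))$ and is integrable. Therefore $y$ converges to a single
roll. \qed

\end{document}
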